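\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title[Deformation quantization in infinite dimensions]{From local to global
deformation quantization in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the construction of Cattaneo, Felder and Tomassini to Poisson
manifolds of infinite dimension. We assume that the derivatives of the Poisson
structure, and of an auxiliary connection, define bounded operators for every
splitting of their indices. No compactness or trace condition is imposed. The
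deformed algebra consists of the horizontal sections of a flat bundle of
algebras, and its center is the algebra of Casimir functions with undeformed
product. The main tool is a new formality morphism, whose star product contains
no graph with a part hanging from a single vertex. An example shows that
boundedness for one splitting is not enough.
\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a separable real Hilbert space, identified with its dual. We use two
kinds of $k$-linear forms on $H$. The Hilbert--Schmidt forms make up the Hilbert
tensor power $\cH_k=H^{\otimes k}$. For $k\geq2$, let $\cB_k$ consist of the
forms that define a bounded operator $H^{\otimes r}\to H^{\otimes(k-r)}$ for
\emph{every} splitting of their arguments into two nonempty sets. Its norm is the
largest of these operator norms. Thus $\cH_k\subset\cB_k$, and $\cB_2$ is the
space of bounded operators. If $(e_i)$ is an orthonormal basis, the tensor
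$\sum_ie_i^{\otimes k}$ lies in $\cB_k$, and in infinite dimension none of its
operators is compact.

Our manifolds are modelled on a Banach space $V$ in which $H$ is continuously
embedded; the reader may take $V=H$. We write $\partial$ for the derivative in the
directions of $H$. For $O\subset V$ open, $\cH_k(O)$ is the space of maps
$T:O\to\cH_k$ such that $\partial^rT$ is a smooth map $O\to\cH_{k+r}$ for every
$r\geq0$. The space $\cB_k(O)$ is defined in the same way.

\medskip
\noindent{\bf Definition.} An \emph{admissible manifold} $M$ has an atlas in
which the differential of each transition map $\psi:O\to O'$ preserves $H$, and
$J=d\psi|_H$ lies in $\cB_2(O)$. An \emph{admissible connection} is given in
these charts by symmetric Christoffel symbols in $\cB_3(O)$. An \emph{admissible
Poisson structure} is given by skew-symmetric tensors $\alpha\in\cB_2(O)$ with
$[\alpha,\alpha]=0$. Both are subject to the usual transformation rules. The
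sheaf $\cF$ of functions on $M$ is defined by $\cF(O)=\cH_0(O)$.

\medskip
\noindent{\bf Definition.} A \emph{star product} is an associative
$\R[[\epsilon]]$-bilinear product
$f\star_Mg=fg+\sum_{j\geq1}\epsilon^jP_j(f,g)$ on the sheaf $\cF[[\epsilon]]$,
with unit $1$ and with $P_1(f,g)=\{f,g\}=\alpha(df,dg)$. Each $P_j$ is required
to be bidifferential: $P_j(f,g)(x)$ is a finite sum of bounded bilinear forms in
$\partial^rf(x)\in\cH_r$ and $\partial^sg(x)\in\cH_s$.

\medskip
In finite dimension, Kontsevich \cite{K} found a star product on $\R^d$ given by a
sum over graphs, and showed that every Poisson manifold can be quantized.
Cattaneo, Felder and Tomassini \cite{CFT} globalized his formula by Fedosov's
method \cite{F}, and identified the center of the resulting algebra with the
Casimir functions; see also \cite{Do}. In infinite dimension the oriented cycles
of the graphs become divergent traces. No universal formula avoids such cycles
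\cite{Di2,W}, and the cycle-free formula of Shoikhet \cite{S1} quantizes the
solutions of a different equation. Existence is known for special brackets, such
as constant ones \cite{Di1,DL}, linear ones, and the Peierls brackets of field
theories \cite{C,HR}. The algebra $\cF$ and the notion of bidifferential operator
used here are modelled on those of Dito \cite{Di1}.

In this paper we prove both main theorems of \cite{CFT} for admissible manifolds.
Let $E_0$ be the bundle of infinite jets of functions in $\cF$, with its canonical
flat connection $D_0$, and let $E=E_0[[\epsilon]]$.

\begin{thm}\label{t-main}
Let $M$ be an admissible manifold with an admissible connection and an admissible
Poisson structure. Then $E$ has an associative fiberwise product $\star$ and a
flat connection $\bar D=D_0+\epsilon D_1+\cdots$ acting by derivations of
$\star$. Evaluation of jets identifies the sheaf of horizontal sections with
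$\cF[[\epsilon]]$, and the induced product $\star_M$ is a star product.
\end{thm}

\begin{thm}\label{t-center}
A section of $\cF[[\epsilon]]$ commutes with all local sections under $\star_M$
if and only if its coefficients are Casimir functions. The horizontal section
attached to a Casimir function is its undeformed Taylor series, and
$c\star_Mc'=cc'$ for Casimir functions $c,c'$.
\end{thm}

The hypotheses hold in the following cases.
\begin{enumerate}
\item[(a)] $M$ is any paracompact Poisson manifold of finite dimension. Then
$\cF=C^\infty$, and we recover the theorems of \cite{CFT} with a different product
in the fibers.
\item[(b)] $M$ is open in $H$, with the flat connection, and $\alpha\in\cB_2(M)$.
This includes a bounded constant bivector perturbed by terms with
Hilbert--Schmidt derivatives.
\item[(c)] $M=N^{\Z^\nu}$ is a lattice system with $N$ compact, $V=\ell^\infty$
and $H=\ell^2$. We use product charts and a product connection. By Schur's test,
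every Poisson structure of finite range with uniformly bounded derivatives is
admissible.
\end{enumerate}

The proof starts from the observation that cycles need not cause divergences.
Whatever the directions of its edges, a graph can be read as a composition of
bounded operators leading from $f$ to $g$, provided that no part of it hangs from
a single vertex. Hanging parts do diverge in our class, and the main work is to
eliminate them.

\begin{thm}\label{t-graphs}
There is a star product on $\R^d$, given by a sum over graphs with coefficients
independent of $d$ and of $\alpha$, with the following property. If any one vertex
is deleted from one of its graphs, each remaining component contains one of the
two vertices that carry the functions.
\end{thm}

We prove this for a whole formality morphism (Theorem \ref{t-formality}). We begin
with the angle forms of Shoikhet \cite{S1}, Merkulov \cite{M} and
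Merkulov--Willwacher \cite{MW}. For these forms, a count of dimensions leaves only
one type of hanging part. We then remove that type by a gauge transformation. Cut
vertices were eliminated from a different graph complex in \cite{CGV}.

One might hope that it suffices to have bounded operators from the lower to the
upper indices of $\partial^r\alpha$, since this already makes $\cF$ a Poisson
algebra. That is false.

\begin{thm}\label{t-sharp}
There are polynomial Poisson structures $\alpha_\lambda$, $\lambda\in\ell^4$, on
an infinite-dimensional $H$ such that $\alpha_\lambda(x)$ is bounded, all
$\partial^r\alpha_\lambda(x):H^{\otimes r}\to H^{\otimes2}$ with $r\geq1$ are
bounded, and the bracket preserves $\cF$. For this family, the following are
equivalent: $\alpha_\lambda$ is admissible; $\alpha_\lambda$ has a star product;
$\lambda\in\ell^2$.
\end{thm}

Our results have three limitations. We assume that an admissible connection
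exists, and we do not decide whether this can be dropped. The brackets of local
field theory involve unbounded operators and are not covered. Finally, Theorem
\ref{t-sharp} concerns star products with $P_1=\alpha$, whereas \cite{CFT}
prescribes only the skew-symmetric part of $P_1$.

Section \ref{s-geom} sets up contractions of tensors and formal geometry. The
formality morphism is constructed in Section \ref{s-form}. Theorems \ref{t-main},
\ref{t-center} and \ref{t-sharp} are proved in Sections \ref{s-quant},
\ref{s-center} and \ref{s-sharp}. The basic estimate on contractions is proved in
Appendix \ref{app}.

\section{Formal geometry}\label{s-geom}
\subsection{Contraction along graphs}
Our graphs are finite. They may have multiple edges, but no edge joins a vertex to
itself. They may have \emph{legs}, that is, edges with a free end. Some vertices
are declared to be \emph{terminals}, and all other vertices have valence at least
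two, counting legs.

\medskip
\noindent{\bf Definition.} A graph $\Gamma$ is \emph{irreducible} if, for every
vertex $v$, each connected component of $\Gamma-v$ contains a terminal or carries
a leg.

\medskip
Trees are irreducible, and adding legs preserves irreducibility. Every component
of an irreducible graph contains a terminal or a leg. A connected irreducible
graph without terminals has at least two legs.

\begin{lemma}\label{l-subst}
In an irreducible graph $\Gamma$, replace a vertex $x$ by a connected graph
$\Gamma'$, and attach the edges and legs at $x$ to vertices of $\Gamma'$. Suppose
that $\Gamma'$ is irreducible when these are counted as its legs, and that it
contains a terminal if $x$ is one. Then the new graph is irreducible.
\end{lemma}

\begin{proof}
If a vertex outside $\Gamma'$ is deleted, contract $\Gamma'$ and use the
irreducibility of $\Gamma$. Suppose that $v\in\Gamma'$ is deleted. Each component
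of $\Gamma-x$ has a terminal or a leg. Each component of $\Gamma'-v$ has a
terminal, a leg of $\Gamma$, or an edge leading to $\Gamma-x$.
\end{proof}

Say that a sequence \emph{converges} in $\cH_k$ if it converges in norm, and in
$\cB_k$ if it is bounded and the operators of all splittings converge strongly.
Fix orthogonal projections of finite rank increasing to the identity. The
\emph{truncations} of a tensor, obtained by applying these projections to all its
arguments, converge to it.

\begin{lemma}\label{l-contr}
Let $\Gamma$ be connected and irreducible. Put a tensor from $\cH$ on each
terminal and a tensor from $\cB$ on each other vertex, with one argument for each
incident edge or leg. Then the contraction along the edges is well defined, as the
limit of the contractions of the truncations. It lies in $\cH$ if $\Gamma$ has a
terminal, and in $\cB$ otherwise. Its norm is at most the product of the norms of
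the tensors. It preserves convergence of sequences, and it is equivariant under
invertible bounded operators acting on upper and lower indices.
\end{lemma}

The proof is in Appendix \ref{app}. We shall use the lemma through the following
\emph{transfer principle}. Consider an identity between expressions built from
such contractions and from tensor products of Hilbert--Schmidt tensors. If it
holds for arbitrary tensors in every finite dimension, then it holds in $H$, by
passage to the limit from the truncations.

In particular the Leibniz rule holds. Differentiating a contraction adds a leg at
one vertex, so contractions preserve the spaces $\cH_k(O)$ and $\cB_k(O)$. The
chain rule involves only trees. Hence the definitions in the Introduction are
consistent under changes of chart.

\subsection{Jets}
Let $\cO$ be the algebra of formal series $\sum_kf_k(y,\dots,y)$ with symmetric
coefficients $f_k\in\cH_k$. A \emph{formal vector field} has Taylor coefficients
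in $\cH_{k+1}$. For $m\geq2$, a \emph{formal $m$-vector field} has Taylor
coefficients in $\cB_{k+m}$. By Lemma \ref{l-contr}, the Schouten bracket preserves
these classes.

In a chart $O$, the geodesic equation of the connection determines recursively the
formal exponential map
\[
\varphi_x(y)=x+y+\sum_{k\geq2}\varphi_k(x)(y,\dots,y).
\]
Each $\varphi_k$ is a sum of trees in the derivatives of the Christoffel symbols,
so $\varphi_k\in\cB_{k+1}(O)$. Under a change of chart we have
$\psi(\varphi_x(y))=\varphi'_{\psi(x)}(J(x)y)$ as formal series. We use $\varphi$
to identify $E_0$ with the bundle with fiber $\cO$ whose transition functions are
the substitutions $y\mapsto J(x)y$.

For $f\in\cF$ put $f_x(y)=f(\varphi_x(y))$, and let $\alpha_x$ be the pull-back of
$\alpha$ by $\varphi_x$. For $v\in H$ put
\[
\omega(v)=-(\partial_y\varphi_x)^{-1}\partial_v\varphi_x=-v+O(y).
\]
Again only trees occur. Thus the Taylor coefficients of $f_x$ lie in $\cH(O)$.
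Those of $\alpha_x$, and those of $\omega$ with $v$ as an additional argument, lie
in $\cB(O)$. For fixed $v$, the series $\omega(v)$ is a formal vector field. The
chain rule gives
\begin{equation}\label{e-MC}
\begin{gathered}
\partial_v\omega(w)-\partial_w\omega(v)+[\omega(v),\omega(w)]=0,\qquad
[\alpha_x,\alpha_x]=0,\\
\partial_v\alpha_x+[\omega(v),\alpha_x]=0,\qquad
\partial_vf_x+\omega(v)f_x=0 .
\end{gathered}
\end{equation}
The canonical connection is $D_0=\partial+\omega$.

We need two spaces of $E$-valued $p$-forms. Both consist, in a chart, of formal
series in $\epsilon$ and $y$. In $\Omega^p$, the coefficient of degree $k$ in $y$
lies in $\cH_{p+k}(O)$. In $\Omega_b^p$, defined for $p\geq1$, it lies in
$\cB_{p+k}(O)$, and terms with $p+k=1$ are absent. The space $\Omega^0$ is the
space of sections of $E$. A form of either kind, evaluated on $p$ vectors of $H$,
gives a local section of $E$.

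\section{A formality theorem with irreducible graphs}\label{s-form}
Until Subsection \ref{ss-hilbert} we work on $\R^d$. Graphs are now directed and
define operators as in \cite{K}. \emph{Ground} vertices carry functions and have
no outgoing edges. An \emph{aerial} vertex carries an $m$-vector field and has $m$
outgoing edges or legs. An edge differentiates the object at its end. The
\emph{terminals} are the ground vertices and the aerial vertices with $m\leq1$.

\begin{thm}\label{t-formality}
There is an $L_\infty$ morphism $(U_n)_{n\geq1}$ from multivector fields to
multidifferential operators on $\R^d$ with the following properties.
\begin{enumerate}
\item[(i)] On arguments of given degrees, $U_n$ is a finite real linear
combination of graph operators, with coefficients independent of $d$. The map
$U_1$ is the Hochschild--Kostant--Rosenberg map, as in \cite{K}.
\item[(ii)] If $n\geq2$ and one argument is a linear vector field, then $U_n$
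vanishes.
\item[(iii)] All graphs that occur are irreducible. Those with at most two ground
vertices are connected.
\end{enumerate}
\end{thm}

If all arguments are bivector fields, the only terminals are the two ground
vertices. So this theorem contains Theorem \ref{t-graphs}.

We use generating series. Let $a=\sum_ma^{(m)}$ be the generic multivector field,
the coordinates of $a^{(m)}$ having degree $2-m$. Let $\dd$ be the
Chevalley--Eilenberg differential, so that $\dd a=-\frac12[a,a]$. Let $\mu$ be the
pointwise product. An $L_\infty$ morphism is then a series
$S=\mu+\sum_n\frac1{n!}U_n(a,\dots,a)$ satisfying
\begin{equation}\label{e-Linf}
\dd S+\tfrac12[S,S]=0
\end{equation}
for the Gerstenhaber bracket.

\subsection{Angle forms}
Let $\vartheta_0$ and $\vartheta_1$ be smooth one-forms of integral $1$ on the
circle. We take $\vartheta_0$ to be rotation invariant, and $\vartheta_1$ to have
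compact support in the open lower half circle. Write $\vartheta_1-\vartheta_0=dg$.
Then $\Theta=\vartheta_0+d(tg)$ is a closed form on $S^1\times[0,1]$. To an edge
from $z$ to $w$ we attach the pull-back of one of these forms by $\arg(w-z)$.

Let $C_n$ be the space of $n\geq2$ distinct points of the plane, modulo
translations and positive dilations. It has dimension $2n-3$. For a graph with $n$
aerial vertices and no ground vertex, integrate over $C_n$ the product of the
forms $\Theta$ of its edges. The result is a polynomial in $t$ if there are $2n-3$
edges, and such a polynomial times $dt$ if there are $2n-2$ edges. Summing the
graph operators with these weights, we obtain two multivector-valued series,
$Q_t(a)$ and $X_t(a)$ respectively.

Next, form Kontsevich's sum over graphs with $n$ aerial and $m$ ground vertices.
Here we integrate over his configuration spaces $C_{n,m}$ of the upper half-plane,
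but attach $\vartheta_1$ to the edges. This gives a series
$S^\flat(a)=\mu+\cdots$. Signs and combinatorial factors are those of \cite{K}.

\begin{proposition}[cf.\ \cite{S1,M,MW}]\label{p-stokes}
For a suitable overall sign of $X_t$, the formal solution of
$\dot a_t=X_t(a_t)$, $a_0=a$, satisfies $\dd a_t=-Q_t(a_t)$. The series
$S^\flat(a_1)$ satisfies \eqref{e-Linf}, and its linear term is the
Hochschild--Kostant--Rosenberg map.
\end{proposition}

\begin{proof}
This is the Stokes argument of \cite[Section 6]{K}, and we check the places where
the choice of forms enters. The angles extend smoothly to the compactified
configuration spaces. The boundary faces of $\bar C_n$ are products
$\bar C_k\times\bar C_{n-k+1}$, on which the integrand is the product of the forms
of a subgraph and of the quotient graph. Stokes' formula, with the parameter $t$,
therefore says that $Q_t$ is an $L_\infty$ structure and that the flow of $X_t$
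carries $Q_0$ to $Q_t$. By \cite[Section 6.6]{K}, the integrals of products of the
forms $\vartheta_0$ vanish for $n\geq3$. Hence $Q_0(a)=\frac12[a,a]$.

On $\bar C_{n,m}$, the faces where points collapse inside the half-plane produce
$Q_1$. When a group of points collapses to the real axis, an edge leaving the
group does not point downwards, so its form vanishes. These faces therefore
produce the Gerstenhaber bracket, as in \cite{K}. Finally, $\vartheta_1$
integrates to $1$ as $w$ runs along the real axis, which gives the linear term.
\end{proof}

\begin{lemma}\label{l-weights}
The graphs of nonzero weight have the following properties.
\begin{enumerate}
\item[(i)] The graphs of $Q_t$ and $X_t$ are connected. So are the graphs of
$S^\flat-\mu$ with at most two ground vertices.
\item[(ii)] The graphs of $Q_t$ and $S^\flat$ are irreducible.
\item[(iii)] We have $X_t(a)=K_t(a^{(2)})\,a+Y_t(a)$, where the graphs of $Y_t$
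are irreducible and $K_t$ is a scalar differential operator acting on the
components of $a$. Each graph of $K_t$ consists of a \emph{root}, which carries
the argument, and a connected \emph{block} of at least two bivector vertices. The
block has no legs, and no edge goes from the root to the block. The graph stays
connected when any vertex of the block is deleted.
\item[(iv)] For a linear vector field $\ell$ with odd coefficients,
$X_t(a+\ell)=X_t(a)$ and $S^\flat(a+\ell)=S^\flat(a)+\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a disconnected graph in the plane, the product of the forms is pulled back
from a space of dimension at most $2n-4$, or $2n-3$ if $t$ is included. This is
less than its degree. In the half-plane with $m\leq2$, a disconnected graph other
than $\mu$ has a component with an aerial vertex and at most one ground vertex. If
some component has no ground vertex, translate it horizontally. Otherwise dilate
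such a component about its ground vertex. This gives a nonzero vector field on
$C_{n,m}$ that annihilates the forms of all edges.

(ii) Suppose that a component $B$ of $\Gamma-v$ has no terminal and no leg. At
least $2|B|$ edges start in $B$, and all end in $B\cup\{v\}$. Their forms depend
only on the configuration of $B\cup\{v\}$ in the plane, modulo translations and
dilations. That space has dimension $2|B|-1$, so their product vanishes.

(iii) For $X_t$ the parameter $t$ raises this dimension to $2|B|$. So exactly
$2|B|$ edges meet $B$, all vertices of $B$ carry bivectors, and no edge goes from
$v$ to $B$. Moreover, the product of the forms of these edges is divisible by
$dt$. Put $r=n-|B|$. The other $2r-2$ edges lie in $\Gamma-B$. If $r\geq2$, the
product of their forms vanishes modulo $dt$, because $\dim C_r=2r-3$. Hence $r=1$
and $\Gamma=B\cup\{v\}$.

The sum of these graphs, with root $v$ and block $B$, is $K_t(a^{(2)})a$. If the
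deletion of a vertex of $B$ disconnected $\Gamma$, a component not containing $v$
would be a set as above with $r\geq2$, which is impossible. A block with one
vertex would have two parallel edges, and hence weight zero.

(iv) A vertex $w$ carrying $\ell$ has at most one incoming and at most one
outgoing edge. Suppose that it has both, $z\to w\to z'$, possibly with $z=z'$. The
involution $w\mapsto z+z'-w$ preserves the orientation and exchanges the forms of
the two edges, so the integral vanishes. In the half-plane the integrand is
supported in $\operatorname{Im}z'<\operatorname{Im}w<\operatorname{Im}z$, and the
involution preserves this strip. This covers the graphs of $X_t$ with two
vertices. In every other case with $n\geq2$, we can fix the action of the group
using the other points. The integrand then has degree at most one in the two
coordinates of $w$, so the integral vanishes.
\end{proof}

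\subsection{Removal of the hanging blocks}
The operator $K_t$ is the only source of reducible graphs. For a graph operator
$Z$, consider its defect as a derivation,
\[
[K_t,Z](x_1,\dots,x_r)=K_t\,Z(x_1,\dots,x_r)-\sum_iZ(x_1,\dots,K_tx_i,\dots,x_r).
\]
Here the $x_i$ are the objects at all the vertices, aerial and ground. We regard
$[K_t,Z]$ as a series of graph operators with additional bivector arguments.

\begin{lemma}\label{l-comm}
If the graph of $Z$ is irreducible, so are the graphs of $[K_t,Z]$. If in addition
$Z$ is connected or $Z=\mu$, they are connected.
\end{lemma}

\begin{proof}
Expand by the Leibniz rule. In the first term, the edges from the block to the
root are distributed over the vertices of $Z$. In the $i$th term of the sum, the
edges of $Z$ ending at $x_i$ are distributed over the root and the block. The
graphs in which the block is attached to $x_i$ alone occur in both, and cancel.
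Two kinds remain.

In the first kind, the block is attached to at least two vertices of $Z$. If a
vertex of $Z$ is deleted, the block is still connected and attached to the rest of
$Z$. If a vertex of the block is deleted, each remaining part of the block is
attached to $Z$, by Lemma \ref{l-weights}(iii). In both cases every component has
a terminal or a leg.

In the second kind, $x_i$ is replaced by a graph of $K_t$ whose block receives an
edge of $Z$. Count that edge as a leg of the block. The root is a terminal or has
outgoing edges or legs of its own. So the inserted graph is irreducible, and Lemma
\ref{l-subst} applies. The statement on connectedness follows from this
description.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-formality}]
Define a formal series of differential operators by
\[
\dot G_t=K_t(a_t^{(2)})\,G_t,\qquad G_0=1,
\]
and let it act on multivector fields componentwise. Put $b_t=G_t^{-1}a_t$. For a
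graph operator $Z$, put
\[
Z^t(x_1,\dots,x_r)=G_t^{-1}Z(G_tx_1,\dots,G_tx_r).
\]
Then
\begin{equation}\label{e-flow}
\frac{d}{dt}Z^t(x)=-[K_t,Z]^t\bigl(x;b_t^{(2)},\dots,b_t^{(2)}\bigr),\qquad
\dot b_t=(Y_t)^t(b_t).
\end{equation}

We claim that $b_t$ is a series of connected irreducible graphs in $a$. We also
claim that, for every irreducible $Z$, the operator $Z^t$ is a series of
irreducible graphs in the $x_i$ and $a$, and that the terms of positive degree in
$a$ are connected if $Z$ is connected or $Z=\mu$.

Argue by induction on the degree in $a$, for all $Z$ at once. Both $K_t$ and $Y_t$
are at least quadratic. So \eqref{e-flow} expresses each term as an integral in
$t$ of terms of lower degree, with components of $b_t$ substituted at some
vertices. Lemmas \ref{l-comm} and \ref{l-subst} show that irreducibility is
preserved. To apply Lemma \ref{l-subst}, note that a connected irreducible graph
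with at most one leg contains a terminal. This proves the claims.

Now apply the gauge transformation $G_1$ to the solution $S^\flat(a_1)$ of
\eqref{e-Linf}. We obtain a new solution
\[
S=(S^\flat)^1(b_1)+G_1^{-1}\dd G_1 .
\]
Its first summand satisfies (iii), by the claims and Lemma \ref{l-weights}. For
the second summand we have
\[
\frac{d}{dt}\bigl(G_t^{-1}\dd G_t\bigr)=G_t^{-1}\,\dd\bigl(K_t(a_t^{(2)})\bigr)\,G_t .
\]
The graphs of $\dd(K_t(a_t^{(2)}))$ are those of $K_t$, with one vertex of the
block replaced by the bivector part of $-Q_t(a_t)$. A graph of $Q_t$ with $n$
vertices and two legs has $2n-1$ outgoing edges and legs in all, so it contains a
terminal. A graph of $K_t$ becomes irreducible if its root and one vertex of its
block are terminals. By Lemma \ref{l-subst}, $\dd(K_t(a_t^{(2)}))$ is thus a series
of connected irreducible graphs in $a_t$ and the function at the root. Conjugation
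by $G_t$ preserves this property, by the claims. This proves (iii).

No step depends on $d$, and $G_1-1$ is at least quadratic in $a$. This gives (i).

For (ii), replace $a$ by $a+\ell$. By Lemma \ref{l-weights}(iv), $a_t$ becomes
$a_t+\ell$, the operator $G_1$ is unchanged, and $S^\flat(a_1)$ changes by $\ell$.
The operator $\dd G_1$ is the derivative of $G_1$ in the direction
$-\frac12[a,a]$. This direction changes by $-[\ell,a]$ plus a linear vector field.
Since graph operators are $\mathrm{GL}(d,\R)$-equivariant, $\dd G_1$ changes by
$-[\ell,G_1]$. Altogether $S$ changes by
$G_1^{-1}\ell G_1-G_1^{-1}[\ell,G_1]=\ell$, which is (ii).
\end{proof}

\subsection{The formality theorem on a Hilbert space}\label{ss-hilbert}
Evaluate the graphs of $U_n$ on formal multivector fields on $H$ and on elements
of $\cO$. A Taylor coefficient of the result is a finite sum of contractions along
these graphs, with legs added for the variable $y$. The terminals carry
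Hilbert--Schmidt tensors, and every component contains a terminal. By Lemma
\ref{l-contr}, the result is a well defined element of $\cO$.

The $L_\infty$ relations and property (ii) are multilinear identities that impose
no constraint on the Taylor coefficients of their arguments. By the transfer
principle they hold on $H$. We emphasize that the Jacobi identity is imposed only
after this step, since truncation does not preserve it.

Let $\alpha$ be a formal Poisson bivector field and $\xi,\eta$ formal vector
fields. Following \cite{CFT}, put
\begin{gather*}
P=\mu+\sum_{j\geq1}\frac{\epsilon^j}{j!}U_j(\alpha,\dots,\alpha),\qquad
A(\xi)=\sum_{j\geq0}\frac{\epsilon^j}{j!}U_{j+1}(\xi,\alpha,\dots,\alpha),\\
F(\xi,\eta)=\pm\sum_{j\geq0}\frac{\epsilon^j}{j!}U_{j+2}(\xi,\eta,\alpha,\dots,\alpha).
\end{gather*}
The sign is a matter of convention, fixed by (ii) below. Write $f\star g=P(f,g)$,
and let $\delta_\xi$ denote the derivative with respect to $\alpha$ in the
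direction $[\xi,\alpha]$. The $L_\infty$ relations with at most three vector fields
give the following, as in \cite[Section 3]{CFT}.

\begin{corollary}\label{c-rel}
The product $\star$ on $\cO[[\epsilon]]$ is associative, and
\begin{enumerate}
\item[(i)] $A(\xi)(f\star g)-A(\xi)f\star g-f\star A(\xi)g=(\delta_\xi P)(f,g)$;
\item[(ii)] $[A(\xi),A(\eta)]-A([\xi,\eta])-\delta_\xi A(\eta)+\delta_\eta A(\xi)
=[F(\xi,\eta),\cdot\,]_\star$;
\item[(iii)] the sum of
$A(\xi)F(\eta,\zeta)-\delta_\xi F(\eta,\zeta)-F([\xi,\eta],\zeta)$ over the cyclic
permutations of $\xi,\eta,\zeta$ vanishes.
\end{enumerate}
\end{corollary}

We normalize $U_1$ so that $f\star g=fg+\epsilon\alpha(df,dg)+O(\epsilon^2)$. We
have $A(\xi)=\xi+O(\epsilon)$. We also have $F=O(\epsilon)$, because
$U_2(\xi,\eta)$ is skew-symmetric, while the only available graph,
$\partial_j\xi^i\partial_i\eta^j$, is symmetric. By connectedness, $1$ is a unit
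for $\star$ and $A(\xi)1=0$. For linear $\xi$ we have $A(\xi)=\xi$ and
$F(\xi,\eta)=0$.

\medskip
\noindent{\bf Remark.} Reducible graphs can diverge for admissible structures.
Take the $\ell^2$-sum of copies of $\mathfrak{so}(3)^*$, with quadratic Casimir
functions $c_n$. Adjoin two coordinates that commute with it and satisfy
$\{u_1,u_2\}=\sum\lambda_nc_n$, where $\lambda\in\ell^2$. This structure is
admissible. The reducible graph
$\partial_i\alpha^{jk}\,\partial_j\alpha^{il}\,\partial_k\partial_l\alpha^{u_1u_2}$
is a nonzero multiple of $\sum\lambda_n$.

\section{Deformation quantization of Poisson manifolds}\label{s-quant}
\subsection{A deformation of the canonical connection}
In a chart, evaluate $P$, $A$ and $F$ on $\alpha_x$. This defines a fiberwise
product $\star$ on $E$, as well as
\[
D_v=\partial_v+A(\omega(v)),\qquad F^M(v,w)=F(\omega(v),\omega(w)).
\]
We extend $D$ and the graded commutator to forms in the usual way.

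\begin{proposition}\label{p-D}
\begin{enumerate}
\item[(i)] We have $F^M\in\epsilon\Omega^2_b$, $D\Omega^p\subset\Omega^{p+1}$ and
$D\Omega^p_b\subset\Omega_b^{p+1}$. Moreover,
$[\Omega^p_b,\Omega^q]_\star\subset\epsilon\Omega^{p+q}$ and
$[\Omega^p_b,\Omega^q_b]_\star\subset\epsilon\Omega_b^{p+q}$.
\item[(ii)] The objects $\star$, $D$ and $F^M$ do not depend on the chart.
\item[(iii)] The connection $D$ is a derivation of $\star$. It satisfies
$D^2=[F^M,\cdot\,]_\star$ and $DF^M=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The pointwise product cancels in a commutator. So all graphs involved are
connected and irreducible, by Theorem \ref{t-formality}. A vertex carrying
$\omega$, or a form in $\Omega_b$, can no longer be treated as a terminal, since
its tensor is only in $\cB$. However, it has a leg for each argument of the form,
so the graph remains irreducible. A vertex carrying a form in $\Omega$ is still a
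terminal. Now apply Lemma \ref{l-contr}.

(ii) Let $J^*$ denote the substitution $y\mapsto J(x)y$, and use primes for the
objects of the second chart. Put $\ell=J^{-1}(\partial_vJ)y$. This is a linear
formal vector field, since $\partial J\in\cB_3$ implies that $\partial_vJ$ is
Hilbert--Schmidt. For a section $u=J^*u'$, the chain rule gives
\[
\partial_vu=J^*\partial_{Jv}u'+\ell u,\qquad
\omega(v)=J^*\omega'(Jv)-\ell,\qquad \alpha_x=J^*\alpha'_{\psi(x)}.
\]
The assertion follows from the equivariance of contractions, together with
$A(\ell)=\ell$ and $F(\ell,\cdot\,)=0$.

(iii) Evaluate on constant vectors of $H$. By \eqref{e-MC}, differentiating
$\alpha_x$ in the direction $v$ amounts to applying $-\delta_{\omega(v)}$, and
$\partial_v\omega(w)-\partial_w\omega(v)=-[\omega(v),\omega(w)]$. The three
identities then become the three parts of Corollary \ref{c-rel}.
\end{proof}

\subsection{The flat connection}
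We now follow Fedosov \cite{F} and \cite{CFT}. On $p$-forms of degree $k$ in $y$,
put
\[
d_0=dx^i\frac{\partial}{\partial y^i},\qquad
\kappa=\frac1{p+k}\,y^i\,\iota\Bigl(\frac{\partial}{\partial x^i}\Bigr),
\]
with $\kappa=0$ if $p=k=0$. These operators only symmetrize and antisymmetrize
arguments. So they preserve both classes of tensors, and they do not depend on the
chart. We have $\kappa^2=0$, and $d_0\kappa+\kappa d_0=1$ except for $p=k=0$.

Order the coefficients of a form lexicographically, first by the degree in
$\epsilon$ and then by the degree in $y$. Modulo $\epsilon$, the operator
$N=D+d_0$ does not lower the degree in $y$, while $\kappa$ raises it. Commutators
are divisible by $\epsilon$. Hence each coefficient of $\kappa Nu$, of
$\kappa[u,u]_\star$, or of $\kappa[\gamma,u]_\star$ for fixed $\gamma$, depends on
finitely many earlier coefficients of $u$. It follows that the fixed point
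equations below have unique solutions, and that each coefficient is found in
finitely many steps.

\begin{proposition}\label{p-flat}
There is a form $\gamma\in\epsilon\Omega_b^1$ such that
$\bar D=D+[\gamma,\cdot\,]_\star$ is flat.
\end{proposition}

\begin{proof}
Define $\gamma$ by
\[
\gamma=\kappa\bigl(F^M+N\gamma+\tfrac12[\gamma,\gamma]_\star\bigr).
\]
By Proposition \ref{p-D}(i), $\gamma\in\epsilon\Omega^1_b$. Put
$\bar F=F^M+D\gamma+\frac12[\gamma,\gamma]_\star$. Proposition \ref{p-D}(iii) and
the Jacobi identity for commutators give $\bar D^2=[\bar F,\cdot\,]_\star$ and
$\bar D\bar F=0$. Since $\kappa\gamma=0$, we have
$\kappa\bar F=\gamma-\kappa d_0\gamma=0$. Therefore
\[
\bar F=\kappa d_0\bar F=\kappa(\bar D+d_0)\bar F,
\]
and uniqueness gives $\bar F=0$.
\end{proof}

\subsection{Deformation quantization}
\begin{proof}[Proof of Theorem \ref{t-main}]
The connection $\bar D$ is flat, acts by derivations, and reduces to $D_0$ modulo
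$\epsilon$. For a local section $f$ of $\cF[[\epsilon]]$, let
$u=\rho(f)\in\Omega^0$ be the solution of
\begin{equation}\label{e-rho}
u=f+\kappa(\bar D+d_0)u .
\end{equation}
Then $u|_{y=0}=f$, and the form $\beta=\bar Du$ satisfies $\kappa\beta=0$ and
$\bar D\beta=0$. Hence $\beta=\kappa(\bar D+d_0)\beta$, so that $\beta=0$.
Conversely, every horizontal section $u$ satisfies \eqref{e-rho} with
$f=u|_{y=0}$. Thus $\rho$ is an isomorphism onto the sheaf of horizontal sections,
inverse to evaluation at $y=0$. The induced associative product is
\[
f\star_Mg=\bigl(\rho(f)\star\rho(g)\bigr)\big|_{y=0}.
\]

Since $\rho(1)=1$, this product has unit $1$. For $f\in\cF$ we have
$\rho(f)=f_x+O(\epsilon)$, and the higher terms vanish at $y=0$. Hence
$f\star_Mg=fg+\epsilon\{f,g\}+O(\epsilon^2)$.

It remains to see that the coefficients are bidifferential. Each coefficient of
$\rho(f)$ is obtained from $f$ by finitely many derivatives and contractions. By
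the Leibniz rule and Lemma \ref{l-subst}, it is a finite sum of contractions along
connected irreducible graphs. In each graph one terminal carries some
$\partial^rf$, and the other vertices carry tensors independent of $f$. Lemma
\ref{l-contr} now shows that each $P_j$ is bidifferential.
\end{proof}

\noindent{\bf Remark.} The construction uses no choice on $M$ other than the
connection. So every admissible diffeomorphism preserving $\alpha$ and the
connection is an automorphism of $\star_M$. In example (c) this applies to the
translations, when they preserve $\alpha$. Also, the bounds on $P_j$ at $x$ depend
only on $j$ and on the $\cB$-norms of finitely many derivatives of $\alpha$ and of
the Christoffel symbols at $x$. In particular they do not depend on the dimension.

\section{Casimir and central functions}\label{s-center}
We first treat a formal Poisson structure $\alpha$. For linear Poisson structures
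and Kontsevich's product, the last identity below is due to Shoikhet \cite{S2}.

\begin{proposition}\label{p-cas}
Let $c,c'\in\cO$ satisfy $[\alpha,c]=[\alpha,c']=0$. Then $c$ is central for
$\star$, we have $A(\xi)c=\xi c$ for every formal vector field $\xi$, and
$c\star c'=cc'$.
\end{proposition}

\begin{proof}
Consider $U_{j+1}(h,\alpha_1,\dots,\alpha_j)$, for a function $h$ and bivector
fields $\alpha_i$. Its graphs have no ground vertex, and their only terminal is
$h$. Deleting this vertex shows that they cannot be irreducible if $j\geq1$. So
these operators vanish for $j\geq1$.

The $L_\infty$ relations with arguments $(h,\alpha,\dots,\alpha)$ and
$(\xi,h,\alpha,\dots,\alpha)$ therefore reduce to
\[
[h,\cdot\,]_\star=\pm\epsilon A([\alpha,h]),\qquad
A(\xi)h=\xi h\pm\epsilon F([\alpha,h],\xi);
\]
compare \cite[Section 5]{CFT}. Taking $h=c$ gives the first two assertions.

For the third, pass to $H\oplus\R$, with a new coordinate $s$, and extend $\alpha$
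trivially. Every edge of a graph of $P$ starts at a copy of $\alpha$. So the new
product is the $\R[[s]]$-bilinear extension of the old one. The vector field
$\xi=c\,\partial_s$ satisfies $[\xi,\alpha]=0$. Hence $A(\xi)$ is a derivation, by
Corollary \ref{c-rel}(i). The functions $s$, $c'$ and $sc'=s\star c'$ are Casimir
functions, so $A(\xi)$ acts on them as $\xi$. Therefore
\[
cc'=A(\xi)(s\star c')=(\xi s)\star c'+s\star(\xi c')=c\star c'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-center}]
If $c\in\cF$ is a Casimir function, then $c_x$ is a Casimir function of
$\alpha_x$. By Proposition \ref{p-cas} it is central in each fiber, and
$\bar Dc_x=Dc_x=D_0c_x=0$. Hence $\rho(c)=c_x$. So $c$ is central for $\star_M$,
and $c\star_Mc'=cc'$.

Conversely, suppose that $f=\sum\epsilon^jf_j$ commutes with all local sections.
Then $\{f_0,g\}=0$ for every $g\in V^*$, viewed as a function in a chart. These
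functionals separate the points of $H$, so $f_0$ is a Casimir function. Subtract
$f_0$, divide by $\epsilon$, and continue by induction.
\end{proof}

\section{The boundedness condition}\label{s-sharp}
We prove Theorem \ref{t-sharp} by a variant of Groenewold's computation with cubic
polynomials \cite{G}.

Consider $\R^6$ with canonical coordinates, $\{p_i,q_i\}=1$. Put
$(a_1,b_1)=(p_1,q_1)$. For $i=2,3$, let $(a_i,b_i)$ be either $(p_i,q_i)$ or
$(q_i,-p_i)$. We label these four choices by $s$, and put
\[
f_s=a_1a_2a_3,\qquad k_s=b_1b_2b_3,\qquad h_i=a_ib_i .
\]
Since $h_2$ and $h_3$ change sign independently,
\begin{equation}\label{e-cancel}
\sum_s(h_1h_2+h_1h_3+h_2h_3)=0 .
\end{equation}

Let $H=\R^4\oplus\ell^2(\mathbb{N},\R^6)$, with coordinates $u_s$ and $x^{(n)}$.
Write $f^{(n)}=f(x^{(n)})$. Give each block $x^{(n)}$ the canonical bracket, let
different blocks commute, and set
\[
\{u_s,g^{(n)}\}=\lambda_n\{f_s,g\}^{(n)},\qquad
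\{u_s,u_{s'}\}=\sum_n\lambda_n^2\{f_s,f_{s'}\}^{(n)} .
\]
This defines $\alpha_\lambda$. It satisfies the Jacobi identity, because it is
constant in the coordinates $x^{(n)}$ and $u_s-\sum\lambda_nf_s^{(n)}$.

For $\lambda\in\ell^4$, all derivatives of $\alpha_\lambda$ of positive order are
Hilbert--Schmidt, with one possible exception. The second derivative of the
brackets $\{u_s,x^{(n)}\}$ is an orthogonal sum of copies of a fixed operator,
multiplied by $\lambda_n$. It is always bounded from $H^{\otimes2}$ to
$H^{\otimes2}$. By the Leibniz rule, the bracket therefore preserves $\cF$. If
$\lambda\in\ell^2$, this tensor is Hilbert--Schmidt too. Then $\alpha_\lambda$ is
admissible. An admissible structure has a star product, by Theorem \ref{t-main}.
It remains to prove the following.

\begin{proposition}
If $\alpha_\lambda$ has a star product, then $\lambda\in\ell^2$.
\end{proposition}

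\begin{proof}
On $\cF[\epsilon]/(\epsilon^3)$ put
\[
\langle f,g\rangle=\frac{f\star_Mg-g\star_Mf}{2\epsilon},\qquad
f\circ g=\frac{f\star_Mg+g\star_Mf}2=fg+O(\epsilon^2).
\]
Associativity implies that $\langle f,\cdot\,\rangle$ is a derivation of $\circ$,
and that
\begin{equation}\label{e-jordan}
(f\circ g)\circ h-f\circ(g\circ h)=\epsilon^2\{g,\{f,h\}\}.
\end{equation}

Fix a block $n$ and omit it from the notation. We have
$(b_1\circ b_2)\circ b_3=k_s+O(\epsilon^2)$, and $\{u_s,\cdot\,\}$ vanishes at the
origin. So $\langle u_s,k_s\rangle$ and $\langle u_s,(b_1\circ b_2)\circ b_3\rangle$
have the same value at $0$. Expand the latter by the Leibniz rule, using
$\langle u_s,b_1\rangle=\lambda_n\,a_2\circ a_3+O(\epsilon)$ and its permutations.
Each error term is multiplied by two of the $b_i$. Since $\circ$ is the pointwise
product modulo $\epsilon^2$, these terms vanish at $0$ modulo $\epsilon^3$. Hence
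$\langle u_s,k_s\rangle(0)=\lambda_nW_s(0)$, where
\[
W_s=((a_2\circ a_3)\circ b_2)\circ b_3+(b_1\circ(a_1\circ a_3))\circ b_3
+(b_1\circ b_2)\circ(a_1\circ a_2).
\]

By \eqref{e-cancel}, the expression $\sum_sW_s$ vanishes for a commutative and
associative product. It therefore lies in the ideal generated by the associators.
By \eqref{e-jordan}, its value is $\epsilon^2$ times a polynomial determined by the
Poisson brackets of the $p_i$ and $q_i$ alone. So we may compute it with the Moyal
product. There $a_i\star b_i=h_i+\epsilon$ and $b_i\star a_i=h_i-\epsilon$, which
gives $W_s=h_2h_3+h_1h_3+h_1h_2+\epsilon^2$. Thus $\sum_sW_s=4\epsilon^2$, and
\[
8\lambda_n=\sum_s\bigl(P_3(u_s,k_s^{(n)})-P_3(k_s^{(n)},u_s)\bigr)(0).
\]

Each summand is a bounded linear functional, independent of $n$, evaluated on
$\partial^3k_s^{(n)}\in\cH_3$. For fixed $s$ these tensors are pairwise orthogonal
and have equal norms. Bessel's inequality gives $\lambda\in\ell^2$.
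\end{proof}

\appendix
\section{Norms of contractions}\label{app}
We prove Lemma \ref{l-contr}. Mingo and Speicher \cite{MS} bounded graph sums of
matrices by reading them as compositions of operators, and we use the same idea.

We need the following theorem of Lempel, Even and Cederbaum \cite{LEC}. Let $st$
be an edge of a connected graph that stays connected after the deletion of any one
vertex. Then the vertices can be ordered, with $s$ first and $t$ last, so that
every other vertex has both an earlier and a later neighbor.

Suppose first that $\Gamma$ has no terminal. Split its legs into two nonempty
sets, the inputs and the outputs. Join the inputs to a new vertex $s$ and the
outputs to a new vertex $t$, and add an edge $st$. The new graph stays connected
when a vertex of $\Gamma$ is deleted, since $\Gamma$ is irreducible. It stays
connected when $s$ or $t$ is deleted, since $\Gamma$ is connected. Order its
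vertices as in the theorem.

The tensor at a vertex of $\Gamma$ now defines a bounded operator from its earlier
edges to its later edges, because both sets are nonempty. Apply these operators in
order, each tensored with the identity on the edges that pass it. The composite is
a bounded operator from the inputs to the outputs, of norm at most the product of
the norms.

Bounded strong convergence is preserved by tensoring with an identity and by
composition. So the composite depends continuously on the tensors, in the sense of
Section \ref{s-geom}. For truncated tensors it is the ordinary finite contraction.
Hence it does not depend on the ordering, and the operators obtained from the
various splittings all come from one tensor in $\cB$. Equivariance holds because
an invertible operator and its inverse cancel along each edge of the composite.

Now suppose that $\Gamma$ has a terminal. The case of a single vertex is trivial.
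Otherwise fix a unit vector $e$. At each terminal, add a leg and replace the tensor
$T$ by $T\otimes e$, whose norm in $\cB$ is at most the Hilbert--Schmidt norm of
$T$. The first case applies to the resulting graph. Take the new leg of one
terminal as the only input. Apply the composite to $e$, and pair the other new legs
with $e$. The result lies in $\cH$ and satisfies the required bound. It converges
in norm whenever the tensors converge. \qed

\begin{thebibliography}{CGV}
\bibitem[CFT]{CFT} A. S. Cattaneo, G. Felder and L. Tomassini, \emph{From local to
global deformation quantization of Poisson manifolds}, Duke Math. J. 115 (2002),
329--352.
\bibitem[C]{C} G. Collini, \emph{Fedosov quantization and perturbative quantum
field theory}, arXiv:1603.09626.
\bibitem[CGV]{CGV} J. Conant, F. Gerlits and K. Vogtmann, \emph{Cut vertices in
commutative graphs}, Q. J. Math. 56 (2005), 321--336.
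\bibitem[Di1]{Di1} G. Dito, \emph{Deformation quantization on a Hilbert space},
arXiv:math/0406583.
\bibitem[Di2]{Di2} G. Dito, \emph{The necessity of wheels in universal
quantization formulas}, arXiv:1308.4386.
\bibitem[DL]{DL} G. Dito and R. L\'eandre, \emph{Produit de Moyal stochastique sur
l'espace de Wiener}, arXiv:math/0409470.
\bibitem[Do]{Do} V. Dolgushev, \emph{Covariant and equivariant formality
theorems}, Adv. Math. 191 (2005), 147--177.
\bibitem[F]{F} B. Fedosov, \emph{A simple geometrical construction of deformation
quantization}, J. Differential Geom. 40 (1994), 213--238.
\bibitem[G]{G} H. J. Groenewold, \emph{On the principles of elementary quantum
mechanics}, Physica 12 (1946), 405--460.
\bibitem[HR]{HR} E. Hawkins and K. Rejzner, \emph{The star product in interacting
quantum field theory}, arXiv:1612.09157.
\bibitem[K]{K} M. Kontsevich, \emph{Deformation quantization of Poisson
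manifolds}, Lett. Math. Phys. 66 (2003), 157--216.
\bibitem[LEC]{LEC} A. Lempel, S. Even and I. Cederbaum, \emph{An algorithm for
planarity testing of graphs}, in: Theory of Graphs (Rome, 1966), Gordon and
Breach, 1967, 215--232.
\bibitem[M]{M} S. Merkulov, \emph{Exotic automorphisms of the Schouten algebra of
polyvector fields}, arXiv:0809.2385.
\bibitem[MW]{MW} S. Merkulov and T. Willwacher, \emph{An explicit two step
quantization of Poisson structures and Lie bialgebras}, Comm. Math. Phys. 364
(2018), 505--578.
\bibitem[MS]{MS} J. Mingo and R. Speicher, \emph{Sharp bounds for sums associated
to graphs of matrices}, J. Funct. Anal. 262 (2012), 2272--2288.
\bibitem[S1]{S1} B. Shoikhet, \emph{An $L_\infty$ algebra structure on polyvector
fields}, arXiv:0805.3363.
\bibitem[S2]{S2} B. Shoikhet, \emph{Vanishing of the Kontsevich integrals of the
wheels}, arXiv:math/0007080.
\bibitem[W]{W} T. Willwacher, \emph{The obstruction to the existence of a loopless
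star product}, arXiv:1309.7921.
\end{thebibliography}
\end{document}
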